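\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[hmargin=1.15in,vmargin=1.15in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\setlist[enumerate,1]{label=(\arabic*),ref=\arabic*,font=\normalfont}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\XX}{\mathcal X}
\newcommand{\MM}{\mathcal M}
\newcommand{\KK}{\mathcal K}
\newcommand{\VV}{\mathcal V}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\mm}{\mathfrak m}
\newcommand{\fBr}{\widehat{\operatorname{Br}}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\disc}{disc}

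\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Deformations of the Hilbert--Chow divisor]
{Deformations of Hilbert schemes of K3 surfaces\\
which keep the Picard group\\
and lose the Hilbert--Chow divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a K3 surface $X$ and an integer $n\ge2$, let $E$ be the
exceptional divisor of the Hilbert--Chow morphism of $X^{[n]}$,
and let $2\delta$ be its class. Over the complex numbers, $E$
deforms wherever $\delta$ does. We prove that this remains true
in odd characteristic $p$ if and only if $p$ does not divide $n-1$.
When $p\mid n-1$, we use torsion points of the formal Brauer group
to construct, for every $X$, a smooth projective deformation of
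$X^{[n]}$ with constant Picard group on whose generic fibre no
nonzero multiple of $\delta$ is effective. This fibre is not a
Hilbert scheme of points on any K3 surface. For supersingular $X$
the deformation exists in equal characteristic.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:introduction}

A smooth rational curve $C$ on a K3 surface extends to every
infinitesimal deformation to which the line bundle $\OO(C)$ extends.
This holds in all characteristics, because $H^1(\OO(C))=0$.
The basic analogue of such a curve in higher dimension is the
divisor $E$ of nonreduced subschemes in the Hilbert scheme $X^{[n]}$
of $n$ points on a K3 surface $X$.
Over $\C$, Beauville \cite{Beauville} showed that $X^{[n]}$ is an
irreducible symplectic manifold with $21$ moduli. The Hilbert
schemes form a hypersurface in its deformation space, and the local
Torelli theorem identifies this hypersurface with the locus where
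the class of $E$ stays algebraic; see also \cite{Fantechi}.
Markman \cite{Markman} proved that every prime exceptional divisor
on a projective irreducible symplectic manifold deforms with its
class, and Ran \cite{Ran} proved results of the same kind for
rational curves. Such statements are the reason why the birational
geometry of these manifolds can be read from their periods.

In characteristic $p$, symplectic varieties have been studied by
Fu and Li \cite{FL}, and Yang \cite{Yang} developed a theory of
varieties of $K3^{[n]}$-type for $p>n+1$.
The Beauville--Bogomolov lattice has discriminant $2n-2$ up to
sign, so it degenerates modulo the primes dividing $2n-2$.
This raises the question of the characteristics in which $E$
follows its class. A degenerate form suggests a failure to first
order, but does not tell whether $E$ can be lost in an actual
family, or whether a multiple of $E$ must survive.

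We answer this question for every odd $p$, every $n$ and every K3
surface. If $p\nmid n-1$, the complex statement holds, with no
lower bound on $p$. If $p\mid n-1$, it fails even for smooth
projective families in which the whole Picard group is constant.

\subsection{Our results}

Let $k$ be an algebraically closed field of characteristic $p>2$,
and let $W$ be its ring of Witt vectors. All Artin local rings and
complete discrete valuation rings used as bases have residue field
$k$. Fix a K3 surface $X$ over $k$ and an integer $n\ge2$, and put
$M=X^{[n]}$. We write Picard groups additively. Then
\begin{equation}
\label{eq:Pic}
 \Pic(M)=\Pic(X)\oplus\Z\delta,\qquad [E]=2\delta,
\end{equation}
and we denote by $N_n$ the class on $M$ attached to $N\in\Pic(X)$.

The main result is the following criterion.

\begin{theorem}
\label{thm:A}
The following conditions are equivalent.
\begin{enumerate}
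\item The prime $p$ does not divide $n-1$.
\item Every deformation of $M$ over an Artin local ring to which
$\delta$ extends is the Hilbert scheme of a deformation of $X$.
\item Let $\MM$ be a smooth projective scheme over a complete
discrete valuation ring, with special fibre $M$. If all line
bundles on $M$ extend to $\MM$, then $E$ extends to a relative
effective divisor on $\MM$.
\end{enumerate}
\end{theorem}

The families which violate (3) come from the formal Brauer group
of Artin and Mazur \cite{AM}. If $\XX$ is a smooth projective
deformation of $X$ over a complete discrete valuation ring $R$,
this is a one-dimensional formal group over $R$. We write
$\fBr(\XX)$ for the group of its points with values in the maximal
ideal of $R$.

\begin{theorem}
\label{thm:B}
Suppose that every line bundle on $X$ extends to $\XX$, and let
$\alpha\in\fBr(\XX)$ satisfy
\begin{equation}
\label{eq:alpha}
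 \alpha\ne0,\qquad (n-1)\alpha=0.
\end{equation}
There is a smooth projective $R$-scheme $\MM$ with special fibre
$M$ and a nowhere degenerate relative $2$-form, whose geometric
generic fibre $Y$ has the following properties.
\begin{enumerate}
\item The specialization map $\Pic(Y)\to\Pic(M)$ is an isomorphism.
\item The order of $\alpha$ divides $\delta\cdot\Gamma$ for every
curve $\Gamma\subset Y$.
\item If $H$ is ample on $X$, then $D\cdot H_n^{2n-1}>0$ for every
nonzero effective divisor $D$ on $Y$. In particular, no nonzero
multiple of $\delta$ is effective on $Y$.
\item $Y$ is not isomorphic to $S^{[n]}$ for any K3 surface $S$.
\end{enumerate}
\end{theorem}

On $M$, the class $H_n$ defines the Hilbert--Chow morphism, and a
general contracted curve $\ell$ has $\delta\cdot\ell=-1$.
Thus neither the contracted divisor nor the class of $\ell$ is
represented on $Y$. A pair $(\XX,\alpha)$ as above exists whenever
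$p\mid n-1$, and the height of $X$ determines which base we use.

\begin{corollary}
\label{cor:C}
Assume that $p\mid n-1$.
\begin{enumerate}
\item If $X$ is supersingular, that is, of infinite height, there
is a family as in Theorem~\ref{thm:B} over $k[[t]]$.
\item If $X$ has finite height, there is such a family over a
finite extension of $W$.
\end{enumerate}
\end{corollary}

The smallest case is $p=3$ and $n=4$. For instance, part (1)
applies to the Hilbert scheme of four points on the Fermat quartic
surface in characteristic three.

\subsection{Methods}

For $p\nmid n-1$, we bound $h^1(M,T_M)$ by Beauville's method, which
involves only stabilizers of order two. We then show that one
first-order deformation obstructs $\delta$. It is the contraction
of $c_1(\delta)$ with the Poisson structure, a class studied over
$\C$ by Hitchin \cite{Hitchin}.

For $p\mid n-1$, we use Mukai's reflection \cite{Mukai2} to regard
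$M$ as a moduli space of vector bundles whose rank and determinant
are divisible by the $p$-part of $n-1$. We deform them to
$\alpha$-twisted bundles, by the trace argument of \cite{Mukai1}.
Moduli of twisted sheaves were developed in
\cite{Caldararu,Lieblich,Yoshioka}, and Bragg and Lieblich \cite{BL}
varied the Brauer class to obtain families of supersingular K3
surfaces. Over $\C$, Markman and Mehrotra \cite{MM} relate the extra
modulus of $X^{[n]}$ to deformations of the derived category of $X$.
What we add is a pair of computations with determinants of
cohomology. Taken along $X$, they show that all line bundles on $M$
extend. Taken along a curve in the deformation, they give
Theorem~\ref{thm:B}(2). Finally, a surviving multiple of $E$ would
produce a curve of degree $-1$ on $\delta$, which is then impossible.

\subsection{Organization}
Section~\ref{sec:hilbert} collects the facts about $X^{[n]}$ that
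we need in small characteristic.
Section~\ref{sec:prime} treats the case $p\nmid n-1$.
Section~\ref{sec:construction} constructs the family $\MM$.
Section~\ref{sec:generic} studies curves and divisors on its generic
fibre and finishes the proofs.

\section{Hilbert schemes of K3 surfaces}
\label{sec:hilbert}

This section is valid over every algebraically closed field of
characteristic different from two. We refer to \cite{HuybrechtsK3}
for K3 surfaces. In particular, $H^0(X,\Omega_X^1)=0$,
$h^1(X,\Omega^1_X)=20$, and deformations of $X$ are unobstructed.
By Deligne \cite{Deligne}, a K3 surface in characteristic $p$ lifts,
together with any given ample line bundle, to a finite extension
of $W$.

\subsection{Line bundles and cohomology}

By Fogarty \cite{Fogarty}, $M$ is smooth and projective of dimension
$2n$, and the Hilbert--Chow morphism $M\to\Sym^nX$ is an isomorphism
outside the irreducible divisor $E$.
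Let $\ZZ\subset X\times M$ be the universal subscheme and
$\pi:X\times M\to M$ the projection. For a class $F$ in the
Grothendieck group of $X$, put $F^{[n]}=R\pi_*(\OO_\ZZ\otimes^L F)$.
We define $\delta=-\det\OO_X^{[n]}$, and we let $N_n$ be the norm
of $N$ along $\ZZ\to M$. The discriminant of $\ZZ\to M$ is a section
of $2\delta$ with divisor $E$. If $H$ is ample, then $H_n$ is the
pullback of an ample class on $\Sym^nX$. We have
\begin{equation}
\label{eq:tautological}
 \det F^{[n]}=(\det F)_n-\rk(F)\,\delta.
\end{equation}
Indeed, it suffices to check this for line bundles, where it is the
definition of the norm, and for points, where $F^{[n]}$ is acyclic
outside a subset of codimension two.

Let $U\subset X^n$ be the open set on which at most one pair of
coordinates coincides. Its complement has codimension at least four.
Let $\Delta\subset U$ be the disjoint union of the diagonals, let
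$U_0=U\setminus\Delta$, and let $B$ be the blow-up of $U$ along
$\Delta$. Then $M^\circ=B/S_n$ is open in $M$, with complement of
codimension at least two. \'Etale locally along the image of
$\Delta$, the morphism $M^\circ\to U/S_n$ is the product of
$\mathbb A^{2n-2}$ with the minimal resolution of
$\mathbb A^2/\{\pm1\}$. Its nontrivial fibres
$\ell\cong\mathbb P^1$ satisfy
\begin{equation}
\label{eq:ell}
 \delta\cdot\ell=-1,\qquad N_n\cdot\ell=0.
\end{equation}
The stabilizers of $S_n$ on $U$ and on $B$ have order at most two.
Therefore the equivariant cohomology of a coherent sheaf equals
the cohomology of its sheaf of invariants on the quotient, even
when $p\le n$.

\begin{lemma}
\label{lem:cohomology}
The decomposition \eqref{eq:Pic} holds. Moreover,
$H^1(M,\OO_M)=0$ and $h^1(M,\Omega_M^1)\le21$.
\end{lemma}
\begin{proof}
A line bundle on $M\setminus E$ is an equivariant line bundle on
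$U_0$. We have $\Pic(U_0)=\Pic(X)^n$, and the units on $U_0$ are
constant. Hence such a bundle differs from some $N_n$ by a character
of $S_n$. The sign character corresponds to $\delta$, and
$[E]=2\delta$. Thus the classes $N_n$ and $\delta$ generate $\Pic(M)$.
Pullback to $U_0$ and \eqref{eq:ell} show that the sum is direct.

For a vector bundle on a smooth variety, removing a closed subset
of codimension at least two is injective on $H^1$, and removing one
of codimension at least three is bijective on $H^1$.
So it suffices to work on $M^\circ$.
We have $H^1(B,\OO_B)=H^1(X^n,\OO)=0$ and
$H^1(S_n,k)=\Hom(S_n,k)=0$. The Hochschild--Serre spectral sequence
gives $H^1(M^\circ,\OO)=0$.

The nontrivial stabilizers on $B$ are generated by reflections, so
the invariant $1$-forms on $B$ are the $1$-forms on $M^\circ$.
As $H^0(B,\Omega^1_B)=0$, we obtain
$H^1(M^\circ,\Omega^1)=H^1(B,\Omega_B^1)^{S_n}$.
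The blow-up gives an equivariant exact sequence
\[
 0\longrightarrow H^1(X,\Omega_X^1)^{\oplus n}
 \longrightarrow H^1(B,\Omega_B^1)
 \longrightarrow H^0(\Delta,\OO_\Delta)=k^{\binom n2}.
\]
The invariants of the outer terms have dimensions $20$ and $1$.
\end{proof}

\subsection{Intersection numbers}

Define the Beauville--Bogomolov form by
$q(N_n+a\delta)=N^2-(2n-2)a^2$.
There is a rational number $c_n>0$, depending only on $n$, such that
\begin{equation}
\label{eq:Fujiki}
 u^{2n}=c_n\,q(u)^n\qquad(u\in\Pic(M)).
\end{equation}
Over $\C$ this is the Beauville--Fujiki relation, which holds on all
of $H^2(M,\C)=H^2(X,\C)\oplus\C\delta$; see
\cite{Beauville,HuybrechtsHK}. In characteristic $p$ it follows by
lifting when $N$ is ample, and then for all $N$ because both sides
are polynomials.

For a smooth projective variety $Y$, let $i(Y)$ be the index in
$\Hom(\Pic(Y),\Z)$ of the subgroup generated by the classes of curves.

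\begin{lemma}
\label{lem:index}
We have $i(M)=|\disc\Pic(X)|$.
\end{lemma}
\begin{proof}
For a curve $\Gamma\subset M$, let $\gamma$ be the pushforward to $X$
of the cycle $\ZZ|_\Gamma$. Then $N_n\cdot\Gamma=N\cdot\gamma$.
Every curve $\gamma\subset X$ arises in this way: add $n-1$ fixed
points outside $\gamma$ to a moving point of $\gamma$.
In view of \eqref{eq:ell}, the curves generate the subgroup
$\Pic(X)\oplus\Z$ of $\Hom(\Pic(X),\Z)\oplus\Z$.
\end{proof}

\section{Deformations when \texorpdfstring{$p\nmid n-1$}{p does not divide n-1}}
\label{sec:prime}

We prove that (1) implies (2) and (3) in Theorem~\ref{thm:A}.
The hypothesis on $p$ enters through the following lemma.

\begin{lemma}
\label{lem:obstructed}
There is an isomorphism $T_M\cong\Omega^1_M$. If $p\nmid n-1$, then
the cup product with $c_1(\delta)\in H^1(M,\Omega^1_M)$ is a nonzero
map $H^1(M,T_M)\to H^2(M,\OO_M)$.
\end{lemma}
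\begin{proof}
Choose a projective lift $\XX$ of $X$ over a finite extension of $W$,
and a generator $\sigma$ of its relative $2$-forms. The sum of the
pullbacks of $\sigma$ to $\XX^n$ defines a nondegenerate form
$\sigma_n$ on the locus of reduced subschemes in $\XX^{[n]}$.
It extends to a nondegenerate form on the generic fibre
\cite{Beauville}. The remaining subset $E$ has codimension two in
$\XX^{[n]}$, so $\sigma_n$ is regular and nondegenerate everywhere.
This proves the first assertion.

Let $\Pi$ be the bivector dual to $\sigma_n$. It satisfies
\begin{equation}
\label{eq:contraction}
 \Pi(\gamma)\,\sigma_n^n=n\,\gamma\wedge\sigma_n^{n-1}
\end{equation}
for every $2$-form $\gamma$. Put $u=c_1(\delta)$, and let
$\xi\in H^1(\XX^{[n]},T)$ be the contraction of $u$ with $\Pi$.
Then $\xi\cup u=\pm\Pi(u^2)$.
Let $\widetilde\XX$ be the blow-up of $\XX$ along $n-1$ disjoint
sections. Adding these sections to a moving point defines a
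morphism $j:\widetilde\XX\to\XX^{[n]}$. We claim that
\begin{equation}
\label{eq:trace}
 \tr_{\widetilde\XX}\bigl(\sigma\cup j^*\Pi(u^2)\bigr)=2-2n,
\end{equation}
where the trace of Serre duality is normalized to compute
intersection numbers of line bundles.

This can be checked on the generic fibre, and hence over $\C$.
Put $s=\int_X\sigma\bar\sigma$, and write $\Pi(u^2)=c\,\bar\sigma_n$.
We have $q(xu+\sigma_n+\bar\sigma_n)=x^2q(u)+2s$.
Comparing the coefficients of $x^0$ and $x^2$ in the Beauville--Fujiki
relation gives
\[
 \int u^2(\sigma_n\bar\sigma_n)^{n-1}
 =\frac{q(u)}{ns}\int(\sigma_n\bar\sigma_n)^n .
\]
By \eqref{eq:contraction}, it follows that $c=q(u)/s$.
Since $j^*\bar\sigma_n$ is the pullback of $\bar\sigma$, the left
side of \eqref{eq:trace} equals $cs=q(\delta)=2-2n$.

The trace commutes with reduction to $k$. If $p\nmid2n-2$,
the reduction of $\xi\cup u$ is therefore nonzero.
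\end{proof}

\begin{proposition}
\label{prop:prime}
In Theorem~\ref{thm:A}, condition \textup{(1)} implies \textup{(2)},
and \textup{(2)} implies \textup{(3)}.
\end{proposition}
\begin{proof}
Taking Hilbert schemes is a morphism of deformation functors.
Its tangent map $\kappa:H^1(X,T_X)\to H^1(M,T_M)$ is injective.
Indeed, the pullback of $\kappa(\eta)$ to the \'etale cover $U_0$ of
$M\setminus E$ is the restriction of
$(\eta,\ldots,\eta)\in H^1(X^n,T)$, and $X^n\setminus U_0$ has
codimension two.

The line bundle $\delta$ exists on every relative Hilbert scheme,
so the image of $\kappa$ is annihilated by $c_1(\delta)$.
Assume that $p\nmid n-1$. By Lemmas~\ref{lem:cohomology}
and~\ref{lem:obstructed}, the annihilator of $c_1(\delta)$ in
$H^1(M,T_M)$ has dimension at most $20$. Hence it equals the image
of $\kappa$.

We prove (2) by induction on the length of the base. Let $A'\to A$
be a surjection of Artin local rings with kernel $k$, and let $M'$
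be a deformation over $A'$ to which $\delta$ extends. By induction,
$M'\otimes A=X_A^{[n]}$ for a deformation $X_A$ of $X$.
Choose a lift $X'$ of $X_A$ to $A'$. The two lifts $M'$ and
$(X')^{[n]}$ differ by a class $\xi\in H^1(M,T_M)$.
The extension of $\delta$ to $X_A^{[n]}$ is unique, since
$H^1(M,\OO_M)=0$, and it extends to both lifts. Therefore
$\xi\cup c_1(\delta)=0$, and $\xi=\kappa(\eta)$ for some $\eta$.
After changing $X'$ by $\eta$ we have $M'\cong(X')^{[n]}$.

Now assume (2), and let $\MM$ be as in (3). Each infinitesimal
neighbourhood of $M$ in $\MM$ is a relative Hilbert scheme. Its
discriminant is a section of $2\delta$ which lifts an equation of
$E$. The modules of sections on these neighbourhoods have finite
length, so they satisfy the Mittag-Leffler condition. By the theorem
on formal functions, an equation of $E$ lifts to $\MM$.
\end{proof}

\section{Deformations from the formal Brauer group}
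\label{sec:construction}

From now on $R$, $\XX$ and $\alpha$ are as in Theorem~\ref{thm:B}.
Let $t$ be a uniformizer of $R$, and put $R_m=R/t^{m+1}$ and
$X_m=\XX\otimes R_m$.

\subsection{Twisted bundles}

Let $A$ be an Artin local ring, and let $P_A$ be a flat separated
$A$-scheme of finite type with special fibre $P$. Put
\[
 \Phi(P_A)=H^2(P,1+\mm_A\OO_{P_A}),
\]
computed in the Zariski topology. The coefficient sheaf has a finite
filtration whose quotients are coherent $\OO_P$-modules. Thus
$\Phi(P_A)$ is killed by a power of $p$ and can be computed on any
affine open cover. It vanishes when $\dim P\le1$. The boundary map
\[
 \ob:\Pic(P)\longrightarrow\Phi(P_A)
\]
is a homomorphism whose kernel consists of the line bundles that
extend to $P_A$.

By \cite{AM}, for an Artin local $R$-algebra $A$ the group
$\Phi(\XX\otimes A)$ is the group of points of the formal Brauer
group with values in $\mm_A$. In particular,
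$\fBr(\XX)=\varprojlim\Phi(X_m)$. Since this is the group of points
of a formal group law,
\begin{equation}
\label{eq:injective}
 \fBr(\XX)\longrightarrow\fBr(\XX\otimes R')
 \quad\text{is injective}
\end{equation}
for every finite extension $R'$ of $R$. Let $e$ be the largest power
of $p$ dividing $n-1$. Condition \eqref{eq:alpha} gives
\begin{equation}
\label{eq:e}
 e>1,\qquad e\alpha=0.
\end{equation}
We represent $\alpha$ by \v Cech cocycles $(\alpha_{ijk})$ on a
fixed affine cover of $X$, chosen compatibly for all $m$.

An \emph{$\alpha$-twisted bundle} consists of vector bundles on the
members of the cover and isomorphisms $g_{ij}$ on the overlaps with
$g_{ij}g_{jk}g_{ki}=\alpha_{ijk}$. Twisted coherent sheaves, and
twists by other cocycles, are defined in the same way.
The restriction to the special fibre is an ordinary sheaf. If a
line bundle $N$ on the special fibre lifts to a line bundle twisted
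by a cocycle, then $\ob(N)$ is the class of that cocycle.

Twisted bundles have the usual deformation theory. Let $F$ be a
twisted bundle of rank $r$ over $R_m$, with reduction $F_0$.
On a trivializing cover, lift its transition matrices to $R_{m+1}$
and write
\[
 \alpha_{ijk}^{-1}g_{ij}g_{jk}g_{ki}=1+t^{m+1}c_{ijk}.
\]
The class of $(c_{ijk})$ in $H^2(\End F_0)$ is the obstruction to
lifting $F$. If it vanishes, the lifts form a torsor under
$H^1(\End F_0)$. Taking determinants shows that the trace of the
obstruction is the obstruction to lifting $\det F$ as an
$\alpha^r$-twisted line bundle.

\subsection{Construction of the family}

Let $\mathcal L$ be the $e\nu$-th power of an ample line bundle on
$\XX$, and let $L$ be its restriction to $X$. Take $\nu$ so large
that $I_Z\otimes L$ is globally generated and has no higher
cohomology for every $Z\in M$. Define
\begin{equation}
\label{eq:syzygy}
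 \VV=\pi_*(I_\ZZ\otimes L),\qquad
 \KK=\ker(\pi^*\VV\longrightarrow I_\ZZ\otimes L).
\end{equation}
The sheaf $\KK$ is flat over $M$. Its fibres $K_Z$ are locally free,
since $I_Z$ has projective dimension at most one. Thus $\KK$ is a
vector bundle of rank
\begin{equation}
\label{eq:rank}
 r=\tfrac12L^2+1-n .
\end{equation}
As $e^2$ divides $\frac12L^2$ and $e>1$, the largest power of $p$
dividing $r$ is exactly $e$.

\begin{lemma}
\label{lem:simple}
The scalars, the Kodaira--Spencer map and the trace give
isomorphisms
\begin{gather*}
 \OO_M\cong\pi_*\End\KK,\qquad T_M\cong R^1\pi_*\End\KK,\\
 R^2\pi_*\End\KK\cong H^2(X,\OO_X)\otimes\OO_M .
\end{gather*}
\end{lemma}
\begin{proof}
The integral functor whose kernel is the ideal of the diagonal in
$X\times X$ is an autoequivalence of the derived category of $X$.
It is Mukai's reflection, or a shift of the spherical twist in
$\OO_X$; see \cite{Mukai2,ST}. It sends $I_Z\otimes L$ to $K_Z$, and
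it does the same for first-order deformations of $Z$.
Hence $\Ext^i(K_Z,K_Z)\cong\Ext^i(I_Z,I_Z)$, compatibly with the
Kodaira--Spencer maps. These spaces have dimensions $1$, $2n$, $1$
for $i=0,1,2$, by Serre duality and Riemann--Roch.

The map $T_ZM=\Hom(I_Z,\OO_Z)\to\Ext^1(I_Z,I_Z)$ is injective,
because $\Hom(I_Z,\OO_X)$ is spanned by the inclusion. So it is
bijective. The trace on $\Ext^2(K_Z,K_Z)$ is dual to the isomorphism
$k\to\Hom(K_Z,K_Z)$. Cohomology and base change completes the proof.
\end{proof}

Fix a finite affine open cover $(V_a)$ of $M$ on which $\det\VV$ is
trivial. For a deformation $M_m$ of $M$ over $R_m$, write $V_{a,m}$
for the corresponding open subschemes.

\begin{proposition}
\label{prop:formal}
There are deformations $M_m$ of $M$ over $R_m$, $\alpha$-twisted
bundles $\KK_a$ on $X_m\times V_{a,m}$ lifting $\KK$, and
isomorphisms $\varphi_{ab}$ between $\KK_a$ and $\KK_b$ over
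$V_a\cap V_b$ lifting the identity. These data can be chosen
compatibly for all $m$.
\end{proposition}
\begin{proof}
We first note that, over an affine open subset of $M_m$, every
endomorphism of a twisted lift of $\KK$ is multiplication by a
function on that subset. Indeed, by induction on $m$ we may subtract
a function and assume that it vanishes modulo $t^m$. It is then
$t^m$ times an endomorphism of $\KK$, and Lemma~\ref{lem:simple}
applies.

Suppose that the data are given over $R_m$. Choose a smooth affine
lift $V'_a$ of $V_{a,m}$ over $R_{m+1}$. By \eqref{eq:e}, the cocycle
$\alpha^r$ is a coboundary on $X_{m+1}$, so $\alpha^r$-twisted line
bundles can be identified with ordinary ones. The line bundle
$\det\KK_a$ then lifts the pullback of $L^{-1}$.
Since $H^1(X\times V_a,\OO)=0$, it is isomorphic to the pullback of
$\mathcal L^{-1}$, and so it extends to $X_{m+1}\times V'_a$.
Thus the obstruction to lifting $\KK_a$ has trace zero. It vanishes
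by Lemma~\ref{lem:simple}, and we choose a lift $\KK'_a$.

Over the affine open set $V_a\cap V_b$, the isomorphisms $g$ from
$V'_a$ to $V'_b$ which lift the identity of $M_m$ form a torsor
under $H^0(V_a\cap V_b,T_M)$. Through $\varphi_{ab}$, both $\KK'_a$
and $g^*\KK'_b$ are lifts of $\KK_a$. Changing $g$ by a vector field
changes their difference by its Kodaira--Spencer class.
By Lemma~\ref{lem:simple}, there is exactly one $g=g_{ab}$ for which
$\varphi_{ab}$ lifts to an isomorphism between them.

Any other isomorphism between $\KK_a$ and $\KK_b$ differs from
$\varphi_{ab}$ by a unit, and units lift. Hence $g_{ab}$ is also the
only $g$ for which $\KK'_a$ and $g^*\KK'_b$ are isomorphic.
The same uniqueness on triple intersections shows that the $g_{ab}$
satisfy the cocycle condition. They glue the $V'_a$ to the required
scheme $M_{m+1}$.
\end{proof}

By the first paragraph of this proof,
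$\varphi_{ab}\varphi_{bc}\varphi_{ca}$ is a cocycle with values in
$1+t\OO_{M_m}$. We denote this cocycle, and its class in $\Phi(M_m)$,
by $\beta$.

\subsection{Extension of line bundles}

We use the determinant of cohomology of Knudsen and Mumford \cite{KM}.
It commutes with base change, and a scalar $b$ acts on the
determinant of a complex of Euler characteristic $\chi$ as $b^\chi$.

\begin{proposition}
\label{prop:lines}
Every line bundle on $M$ extends to $M_m$.
\end{proposition}
\begin{proof}
For a coherent sheaf $F$ on $X$, put
$\lambda(F)=\det R\pi_*(\KK\otimes F)$.
In the Grothendieck group of $X\times M$ we have
$[\KK]=[\pi^*\VV]-[L]+[\OO_\ZZ\otimes L]$.
Formula \eqref{eq:tautological} gives $\det\VV=\delta-L_n$ and
\begin{equation}
\label{eq:lambda}
 \lambda(F)=\bigl(\chi(F)-\rk(F)\bigr)(\delta-L_n)+(\det F)_n .
\end{equation}

Suppose that $F$ lifts to an $\alpha^{-1}$-twisted sheaf $F_m$ on
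$X_m$, flat over $R_m$. Then $\KK_a\otimes F_m$ is an ordinary sheaf,
flat over $V_{a,m}$. The isomorphisms $\varphi_{ab}$ make the
determinants of cohomology of these sheaves into a twisted line
bundle on $M_m$ lifting $\lambda(F)$. It follows that
\begin{equation}
\label{eq:ob}
 \ob(\lambda(F))=\chi(K_Z\otimes F)\,\beta .
\end{equation}

We apply this to three kinds of sheaves. The first is $\OO_x$ for
a point $x\in X$, which lifts to a section of $X_m$.
The second is $\OO_C$, where $C$ is the reduction of a relative
effective divisor on $X_m$. Both have twisted lifts, because
$\alpha$ is a coboundary on subschemes of dimension at most one.
The third is $K_Z^\vee$, which lifts to the dual of the restriction
of some $\KK_a$ to a section of $M_m$ through $Z$.
By \eqref{eq:syzygy}, we have $\det K_Z^\vee=L$ and
$\chi(K_Z^\vee)=\chi(K_Z)=r+1$. Thus \eqref{eq:lambda} gives
\[
 \begin{array}{c|c|c}
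 F&\lambda(F)&\chi(K_Z\otimes F)\\ \hline
 \OO_x&\delta-L_n&r\\
 \OO_C&\chi(\OO_C)(\delta-L_n)+C_n&r\chi(\OO_C)-L\cdot C\\
 K_Z^\vee&\delta&2-2n
 \end{array}
\]
Every $N\in\Pic(X)$ extends to the projective scheme $\XX$, and is
therefore a difference of two divisors $C$ as above. From
\eqref{eq:ob} we obtain
\begin{equation}
\label{eq:three}
 \ob(\delta-L_n)=r\beta,\qquad
 \ob(N_n)=-(L\cdot N)\beta,\qquad
 \ob(\delta)=(2-2n)\beta .
\end{equation}
The last two formulas and \eqref{eq:rank} give
$\ob(\delta-L_n)=2r\beta$. Comparison with the first gives
$r\be=0$. Since $\beta$ has $p$-power order, we conclude that
$e\beta=0$. Now $e$ divides $L\cdot N$ and $2-2n$, so
\eqref{eq:three} and \eqref{eq:Pic} show that $\ob$ vanishes on
$\Pic(M)$.
\end{proof}

\begin{corollary}
\label{cor:algebraic}
The schemes $M_m$ are the reductions of a smooth projective
$R$-scheme $\MM$ with a nowhere degenerate relative $2$-form.
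Its geometric generic fibre $Y$ satisfies
Theorem~\ref{thm:B}\textup{(1)}.
\end{corollary}
\begin{proof}
As $H^1(M,\OO_M)=0$, the extensions in Proposition~\ref{prop:lines}
are unique up to isomorphism and form compatible systems.
Grothendieck's existence theorem, applied to an ample line bundle,
gives $\MM$. It also shows that $\Pic(\MM\otimes R')\to\Pic(M)$ is
bijective for every finite extension $R'$ of $R$.
Each line bundle on $Y$ extends uniquely to some $\MM\otimes R'$,
because these schemes are regular with integral special fibre.
This proves the assertion about $\Pic(Y)$.

The sheaves $\End\KK_a$ glue to a vector bundle $\mathcal A$ on
$X_m\times M_m$. By Lemma~\ref{lem:simple}, $R\pi_*\mathcal A$ is
represented near each point by a complex $\OO\to\OO^{2n}\to\OO$.
The identity section shows that the first differential is zero.
The surjective trace map $R^2\pi_*\mathcal A\to R^2\pi_*\OO\cong\OO$
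shows that the second is zero. Hence the Kodaira--Spencer map
identifies $T_{M_m/R_m}$ with $R^1\pi_*\mathcal A$.
As in \cite{Mukai1}, the cup product followed by the trace is a
skew-symmetric form on this bundle, and it is nondegenerate by Serre
duality. These forms are compatible, so they algebraize.
\end{proof}

\section{Curves and divisors on the generic fibre}
\label{sec:generic}

We keep the family $\MM$ of Corollary~\ref{cor:algebraic}, and
identify $\Pic(Y)$ with $\Pic(M)$.

\subsection{Degrees of curves}

We now take the determinant of cohomology in the other direction.

\begin{proposition}
\label{prop:curves}
For every curve $\Gamma\subset Y$, the order of $\alpha$ divides
$\delta\cdot\Gamma$. In particular, $p\mid\delta\cdot\Gamma$.
\end{proposition}
\begin{proof}
The curve $\Gamma$ is defined over the fraction field of a finite
extension $R'$ of $R$. Its closure $\mathcal C$ in $\MM\otimes R'$ is
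flat over $R'$. Put $A=R'/t^{m+1}$ and $C_A=\mathcal C\otimes A$.

Since $C_A$ has dimension one, the pullback of $\beta$ to $C_A$ is a
coboundary. After rescaling the $\varphi_{ab}$, the bundles $\KK_a$
therefore glue to an $\alpha$-twisted bundle on $\XX\times_RC_A$.
Its determinant of cohomology along $C_A$ is an $\alpha^\chi$-twisted
line bundle on $\XX\otimes A$, where
\[
 \chi=(\delta-L_n)\cdot\Gamma+r\chi(\OO_\Gamma)
\]
by Riemann--Roch. Let $N\in\Pic(X)$ be its reduction. Then
$\chi\alpha=\ob(N)$ in $\Phi(\XX\otimes A)$, and this class is zero
because $N$ extends to $\XX$.

This holds for all $m$, so $\chi\alpha=0$ in $\fBr(\XX)$ by
\eqref{eq:injective}. The integers $r$ and $L_n\cdot\Gamma$ are
divisible by $e$. Hence $(\delta\cdot\Gamma)\alpha=0$ by \eqref{eq:e}.
\end{proof}

\subsection{Multiples of the exceptional divisor}

The divisor $pE$ could in principle deform to a divisor swept out
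by curves of class $p\ell$, which Proposition~\ref{prop:curves}
allows. The next lemma excludes this.

\begin{lemma}
\label{lem:slice}
Let $\mathcal N$ be any smooth projective scheme with special fibre
$M$ over a complete discrete valuation ring. Suppose that $jE$
extends to a relative effective divisor $\mathcal D$ on $\mathcal N$
for some $j\ge1$. Then, after a finite extension of the base,
$\mathcal N$ contains a flat family of curves with special fibre
$\ell$.
\end{lemma}
\begin{proof}
Let $z\in U/S_n$ be the image of $\ell$. Choose an affine open
neighbourhood $V$ of $z$, and let $\widetilde V\subset M^\circ$ be
its inverse image. The local description in
Section~\ref{sec:hilbert} gives $H^1(\widetilde V,\OO)=0$.
Choose functions $y_1,\ldots,y_{2n-2}$ on $V$ which restrict to local
coordinates at $z$ on the singular locus. After shrinking $V$,
their common zero scheme $\Sigma\subset\widetilde V$ is a smooth
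surface, and $\Sigma\cap E=\ell$ as schemes. The normal bundle of
$\ell$ in $\Sigma$ is $\OO(-2)$. Therefore
\begin{equation}
\label{eq:square}
 \chi(\OO_{b\ell})=\sum_{i=0}^{b-1}(2i+1)=b^2
\end{equation}
for the divisor $b\ell$ on $\Sigma$.

Since $H^1(\widetilde V,\OO)=0$, the $y_i$ lift to functions on the
open formal subscheme of $\widehat{\mathcal N}$ with underlying space
$\widetilde V$. They cut out a smooth formal family of surfaces
$\mathfrak S$ with special fibre $\Sigma$.
The intersection $\mathfrak S\cap\widehat{\mathcal D}$ is flat over
the base, with special fibre $j\ell$. As $\ell$ is closed in $M$,
this is a closed formal subscheme of $\widehat{\mathcal N}$.
It algebraizes to a flat family of curves in $\mathcal N$.

After a finite extension of the base, the generic fibre of this
family contains a geometrically integral curve $\Gamma$.
Let $\mathcal C$ be its closure. At a closed point $x$ of
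$\mathcal C$, the ring $\widehat\OO_{\mathcal C,x}$ is reduced and
equidimensional of dimension two, since $\mathcal C$ is integral and
excellent. It is a quotient of the three-dimensional regular local
ring $\widehat\OO_{\mathfrak S,x}$, so it is defined by one equation.
Consequently the special fibre of $\mathcal C$ is a Cartier divisor
$b\ell$ on $\Sigma$, with $b\ge1$. By flatness and \eqref{eq:square},
\[
 b^2=\chi(\OO_\Gamma)\le1 .
\]
Thus $b=1$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Corollary~\ref{cor:algebraic} gives the family and property (1),
and Proposition~\ref{prop:curves} gives (2).

Let $D$ be a nonzero effective divisor on $Y$. Over a finite
extension of $R$, its closure is a relative effective divisor.
The special fibre $D_0$ is nonzero, and
$D\cdot H_n^{2n-1}=D_0\cdot H_n^{2n-1}\ge0$.
If equality holds, every component of $D_0$ is contracted by the
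Hilbert--Chow morphism, so $D_0=jE$ with $j\ge1$.
Lemma~\ref{lem:slice} and \eqref{eq:ell} then give a curve
$\Gamma\subset Y$ with $\delta\cdot\Gamma=-1$. This contradicts (2).
Since $\delta\cdot H_n^{2n-1}=0$ and $\delta$ is not torsion,
both assertions of (3) follow.

Every curve on $Y$ specializes to a $1$-cycle on $M$ with the same
degrees. By (2), the class of $\ell$ is not in the subgroup generated
by these cycles. Hence
\begin{equation}
\label{eq:jump}
 i(Y)>i(M).
\end{equation}
Suppose that $Y\cong S^{[n]}$ for a K3 surface $S$. Specialization
preserves the numbers $u^{2n}$. By \eqref{eq:Fujiki}, it therefore
preserves the Beauville--Bogomolov form up to sign. Taking
discriminants gives $|\disc\Pic(S)|=|\disc\Pic(X)|$.
Lemma~\ref{lem:index} now contradicts \eqref{eq:jump}, which
proves (4).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
If $X$ has infinite height, its formal Brauer group is additive.
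Take $R=k[[t]]$ and $\XX=X\otimes R$. Then $\fBr(\XX)\cong tk[[t]]$
is killed by $p$, and any nonzero element satisfies \eqref{eq:alpha}.

If $X$ has finite height $h$, it has a projective lift over a finite
extension of $W$ to which all its line bundles extend; see
\cite{NO,LM}. The formal Brauer group of this lift is a
one-dimensional formal group of height $h$. It has $p^h$ points
killed by $p$ over a further finite extension. Take $\alpha$ to be a
nonzero one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Proposition~\ref{prop:prime} shows that (1) implies (2) and that (2)
implies (3). If $p\mid n-1$, Corollary~\ref{cor:C} gives a family to
which all line bundles extend and on whose generic fibre $2\delta$
is not effective. Thus (3) fails.
\end{proof}

\begin{remark}
\label{rem:limits}
Our arguments do not cover characteristic two, where the
stabilizers in Section~\ref{sec:hilbert} are wild.
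For $p\mid n-1$, we do not prove that every deformation of $M$
preserving $\delta$ comes from an $(n-1)$-torsion Brauer class.
In particular, we leave open whether a family as in
Theorem~\ref{thm:B} can exist in equal characteristic when $X$ has
finite height.
\end{remark}

\section*{Declaration on the use of AI}

This paper was written by an AI system. Its proofs have not been
checked by a human referee or by a proof assistant.

\end{document}
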